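# Gorenstein tilting classes from a single complex

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Moradifar and Yassemi's characterization of Gorenstein tilting classes. Given a module, we adjoin copies of the tilting module $T$ to its Gorenstein injective resolution until the complex is $\operatorname{Hom}(T,-)$-exact. The cycles of this one complex supply the approximations and resolutions that the theorem needs. The proof uses no transfinite induction, no Auslander–Buchweitz theory, and no pullback or pushout diagrams.

## 1. The theorem, earlier proofs, and what is new

We use the definitions of [MY], numbered as in the arXiv version. Let $\mathcal{GP}$ and $\mathcal{GI}$ be the classes of Gorenstein projective and Gorenstein injective left modules over a ring $\Lambda$. A complex is *G-exact* if $\operatorname{Hom}(P,-)$ makes it exact for every $P\in\mathcal{GP}$. Such a complex is exact, since $\Lambda\in\mathcal{GP}$.

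Throughout, $\Lambda$ is *virtually Gorenstein*: $(\mathcal{GP},\mathcal{GI})$ is a Hom-balanced pair. That is, every module has a left resolution by $\mathcal{GP}$ and a right resolution by $\mathcal{GI}$, each of which is both G-exact and $\operatorname{Hom}(-,\mathcal{GI})$-exact. Write $E^i=\operatorname{Gext}^i_\Lambda$ for the resulting derived functors of Hom, and put

$$T^{\perp}=\{M: E^i(T,M)=0\text{ for all } i\ge1\},$$
$${}^{\perp_1}\mathcal C=\{A:E^1(A,C)=0\text{ for all }C\in\mathcal C\}.$$

Let $\operatorname{Add}T$ be the class of direct summands of direct sums of copies of $T$. Call a module $U$ *$T$-resolved*, and a module $A$ *$T$-coresolved*, if there are G-exact sequences

$$\cdots\to T_1\to T_0\to U\to0,\qquad\text{respectively}\qquad 0\to A\to T^0\to\cdots\to T^m\to0,$$

with all $T_j,T^j\in\operatorname{Add}T$. The first sequence may be infinite; the second is finite.

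Fix an integer $n\ge0$. A module $T$ is *Gorenstein $n$-tilting* if:

- **(T1)** its Gorenstein projective dimension satisfies $\operatorname{Gpd}T\le n$;
- **(T2)** $\operatorname{Add}T\subseteq T^\perp$;
- **(T3)** every Gorenstein projective module is $T$-coresolved.

A class $\mathcal C$ is *G-coresolving* if it contains $\mathcal{GI}$ and, for each G-exact sequence $0\to C\to M\to N\to0$ with $C\in\mathcal C$, we have $M\in\mathcal C$ if and only if $N\in\mathcal C$. It is *G-special preenveloping* if every module $M$ admits a G-exact sequence $0\to M\to C\to A\to0$ with $C\in\mathcal C$ and $A\in{}^{\perp_1}\mathcal C$.

**Theorem** (Moradifar–Yassemi [MY, Theorem 5.4]). *Let $\Lambda$ be a virtually Gorenstein ring with $\mathcal{GP}=\operatorname{Add}H$ for some module $H$. A class $\mathcal C$ equals $T^\perp$ for some Gorenstein $n$-tilting module $T$ if and only if:*

*(i) $\operatorname{Gpd}A\le n$ for every $A\in{}^{\perp_1}\mathcal C$;*

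*(ii) $\mathcal C$ is G-coresolving and closed under direct sums and direct summands;*

*(iii) $\mathcal C$ is G-special preenveloping.*

### Earlier proofs

The theorem is the Gorenstein form of a result of Angeleri Hügel and Coelho [AC, Theorem 4.1]. Its finitely generated predecessors are due to Auslander and Reiten [AR] and Auslander and Solberg [AS]. The substance lies in two existence statements: every module has a G-special $T^\perp$-preenvelope, and the modules in $T^\perp$ can be resolved by $\operatorname{Add}T$.

The proof in [MY] obtains the preenvelopes from a relative Eklof–Trlifaj theorem (3.11) and a relative Eklof lemma (2.6), both proved by transfinite induction. It then passes through seven further lemmas and propositions (4.2, 4.4–4.6, 4.8, 5.1, 5.3).

It is known that transfinite induction can be avoided in results of this kind. The simplest route I know uses the approximation theory of Auslander and Buchweitz [AB]. Versions of this route for abelian, exact and extriangulated categories appear in [PS, §3], [AM], [Sa] and [ZZ]. In the present setting it has three stages.

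1. Prove a generation lemma: each $C\in T^\perp$ admits a G-exact sequence $0\to C'\to T'\to C\to0$ with $T'\in\operatorname{Add}T$ and $C'\in T^\perp$.
2. Iterate this lemma to resolve the modules in $T^\perp$.
3. Construct special preenvelopes and special precovers together, by induction on the length of a $T^\perp$-coresolution. The usual inductive step uses stage 1 and two pullback diagrams. One checks that their rows and columns are G-exact and that the new modules lie in the required classes.

### What is new

The contribution is the proof of the Lemma in §3, which replaces all three stages by one explicit complex. No generation lemma or special precover is needed, and no intermediate kernel has to be shown to lie in $T^\perp$. G-exactness is checked once, for the whole complex, after it has been built.

The Lemma then settles the four main points of the theorem:

- the existence of preenvelopes;
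- closure under direct sums;
- the inclusion $T^\perp\subseteq\mathcal C$ in the converse;
- the passage from $H$ to all of $\mathcal{GP}$ in (T3).

The ingredients have precedents. Adjoining generators to kill cycles is classical (see Tate [Ta]), as is reading approximations off truncated complexes (see Buchweitz [Bu]). Positselski and Šťovíček [PS, §2] kill maps from shifts of $T$ in the derived category to construct the tilting t-structure. For $n=1$ our preenvelope is a universal extension in the manner of Bongartz [Bo]. In the converse, the choice of $T$ by iterated preenvelopes is the standard one of [AR, AC, MY].

## 2. Standard facts

We use only the following basic properties of the balanced pair.

**(F1)** A complex is G-exact if and only if $\operatorname{Hom}(-,J)$ makes it exact for every $J\in\mathcal{GI}$ [Ch, Proposition 2.2]. Hence direct sums of G-exact complexes are G-exact.

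**(F2)** The functors $E^i$ can be computed by resolving either variable, $E^0=\operatorname{Hom}$, and short G-exact sequences give long exact sequences in both variables [EJ, §8.2]. In particular:

- $E^i(P,-)=0=E^i(-,J)$ for $i\ge1$, $P\in\mathcal{GP}$ and $J\in\mathcal{GI}$;
- $E^i(-,M)$ turns direct sums into products;
- a G-exact sequence $0\to M\to U\to A\to0$ splits if $E^1(A,M)=0$.

**(F3)** If $\operatorname{Gpd}A\le n$, then $A$ has a G-exact $\mathcal{GP}$-resolution of length at most $n$ [Ho, Theorem 2.10], so $E^i(A,-)=0$ for $i>n$. Conversely, $E^{n+1}(A,-)=0$ implies $\operatorname{Gpd}A\le n$, since the $n$-th syzygy in a G-exact $\mathcal{GP}$-resolution then splits off the $n$-th term.

A G-exact sequence

$$0\to K\to B_1\to\cdots\to B_r\to N\to0\tag{1}$$

breaks into short G-exact sequences, because Hom is left exact. For $r=0$ it just says $K\cong N$. Thus (F2) gives the usual dimension shifts, for $i\ge1$:

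$$E^i(A,N)\cong E^{i+r}(A,K)\quad\text{if }B_j\in A^\perp\text{ for all }j,\tag{2}$$

$$E^i(K,C)\cong E^{i+r}(N,C)\quad\text{if }C\in B_j^\perp\text{ for all }j.\tag{3}$$

If $T$ satisfies (T1) and (T2), these have two immediate consequences.

**(R)** *Every $T$-resolved module lies in $T^\perp$.* Apply (2), with $A=T$, to the first $n$ terms of the resolution.

**(C)** *If $A$ is $T$-coresolved and $C\in T^\perp$, then $E^1(A,C)=0$, and $\operatorname{Hom}(-,C)$ keeps the coresolution exact.* Indeed, (3) gives $E^1(A,C)\cong E^{m+1}(T^m,C)=0$. The same vanishing holds for every image in the coresolution, which gives the second assertion.

## 3. The construction

Write $Z^kY$ for the module of cycles in degree $k$ of a cochain complex $Y$.

**Lemma.** *Suppose that $T$ satisfies (T1) and (T2), and that every Gorenstein projective module is a direct summand of a $T$-coresolved module. Then every module $M$ admits a G-exact sequence*

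$$0\to M\to U\to A\to0$$

*with $U$ $T$-resolved and $A$ $T$-coresolved. In particular, by (C), every $M\in T^\perp$ is a direct summand of a $T$-resolved module.*

**Proof.** Let $I=(I^0\to I^1\to\cdots)$ be the deleted right $\mathcal{GI}$-resolution of $M$, with $I^k=0$ for $k<0$. Thus $Z^0I=M$.

*Step 1: kill the cycles.* We enlarge $I$ to a complex $Y$ with terms $Y^k=I^k\oplus X^k$. For $k\ge n$, put $X^k=0$ and keep the differential of $I$. For $k=n-1,n-2,\dots$, continuing through all negative integers, put

$$X^k=T^{(\operatorname{Hom}(T,\,Z^{k+1}Y))},\qquad d_Y^k=(d_I^k,\ \mathrm{ev})\colon\ I^k\oplus X^k\to Z^{k+1}Y\subseteq Y^{k+1}.$$

Here $\mathrm{ev}$ is the map $f$ on the copy of $T$ indexed by $f$. Then $I$ is a subcomplex of $Y$, and $X=Y/I$ has terms $X^k$.

The complex $\operatorname{Hom}(T,Y)$ is exact. In degrees at most $n$ this holds by construction. In degree $k>n$ its cohomology is $E^k(T,M)$, which vanishes by (T1).

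*Step 2: $Y$ is G-exact.* Let $0\to Q\to T^0\to\cdots\to T^m\to0$ be G-exact, with all $T^j\in\operatorname{Add}T$. Every $Y^k$ lies in $T^\perp$ by (T2) and (F2). So (C) gives an exact sequence of complexes

$$0\to\operatorname{Hom}(T^m,Y)\to\cdots\to\operatorname{Hom}(T^0,Y)\to\operatorname{Hom}(Q,Y)\to0.$$

Each $\operatorname{Hom}(T^j,Y)$ is exact, being a summand of a product of copies of $\operatorname{Hom}(T,Y)$. Hence the remaining complex $\operatorname{Hom}(Q,Y)$ is exact too. Every Gorenstein projective module is a summand of such a $Q$, so $Y$ is G-exact.

*Step 3: take cycles in degree zero.* Put $U=Z^0Y$ and $A=Z^0X$. Let $F=\operatorname{Hom}(P,-)$ with $P\in\mathcal{GP}$. This functor commutes with taking cycles. The sequence

$$0\to FI\to FY\to FX\to0$$

is split exact in each degree. The complex $FY$ is exact, and $FI$ is exact in positive degrees. By the cohomology sequence, $FX$ is exact in degrees $\ge0$. Since $Y^k=X^k$ for $k<0$, truncating $Y$ and $X$ gives G-exact sequences

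$$\cdots\to X^{-2}\to X^{-1}\to U\to0,\qquad 0\to A\to X^0\to\cdots\to X^{n-1}\to0,$$

where $A=0$ if $n=0$. So $U$ is $T$-resolved and $A$ is $T$-coresolved.

Finally, the sequence of $0$-cycles $0\to FM\to FU\to FA$ is exact. Its last map is onto, because every $0$-cycle of $FX$ is a boundary, and boundaries lift along the surjection $FY\to FX$. Thus $0\to M\to U\to A\to0$ is G-exact. ∎

## 4. Proof of the theorem

### Necessity

Let $\mathcal C=T^\perp$, with $T$ Gorenstein $n$-tilting. The Lemma applies to $T$.

(i) Let $A\in{}^{\perp_1}\mathcal C$, and let $I$ be the right $\mathcal{GI}$-resolution of any module $M$. By (2), $E^i(T,Z^nI)\cong E^{i+n}(T,M)=0$ for $i\geq 1$, so $Z^nI\in\mathcal C$. By (2) again, $E^{n+1}(A,M)\cong E^1(A,Z^nI)=0$. Hence $\operatorname{Gpd}A\le n$.

(ii) By (F2), $T^\perp$ is G-coresolving and closed under summands. Given a family of modules $M_j\in T^\perp$, the Lemma makes each $M_j$ a summand of a $T$-resolved module $U_j$. The sum $\bigoplus U_j$ is $T$-resolved by (F1), so it lies in $T^\perp$ by (R). Therefore so does its summand $\bigoplus M_j$.

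(iii) In the sequence of the Lemma, $U\in\mathcal C$ by (R) and $A\in{}^{\perp_1}\mathcal C$ by (C).

### Sufficiency

Assume (i)–(iii), and put $\mathcal A={}^{\perp_1}\mathcal C$. We first make two observations.

**(a)** *$\mathcal C\subseteq A^\perp$ for every $A\in\mathcal A$.* Let $I$ be the right $\mathcal{GI}$-resolution of $C\in\mathcal C$. All $Z^rI$ lie in $\mathcal C$ by (ii). So (2) gives $E^{r+1}(A,C)\cong E^1(A,Z^rI)=0$ for all $r\ge0$.

**(b)** *If, in (1), $r=n$ and all $B_j\in\mathcal C$, then $N\in\mathcal C$.* By (iii), choose a G-exact sequence $0\to N\to C\to A\to0$ with $C\in\mathcal C$ and $A\in\mathcal A$. By (a), (2) and (i), $E^1(A,N)\cong E^{n+1}(A,K)=0$. So $N$ is a summand of $C$ and lies in $\mathcal C$.

*The module $T$.* Starting from $A_0=H\in\mathcal A$, use (iii) to choose G-exact sequences

$$0\to A_j\to W_j\to A_{j+1}\to0\qquad(0\le j<n)$$

with $W_j\in\mathcal C$ and $A_{j+1}\in\mathcal A$. Put $W_n=A_n$, and splice to obtain the G-exact sequence

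$$0\to H\to W_0\to\cdots\to W_n\to0.\tag{4}$$

By (b), $W_n\in\mathcal C$. By (F2), every $W_j$ lies in $\mathcal A$. Hence $T=W_0\oplus\cdots\oplus W_n$ lies in $\mathcal A\cap\mathcal C$.

Condition (i) gives (T1). By (ii) and (a),

$$\operatorname{Add}T\subseteq\mathcal C\subseteq T^\perp,$$

which gives (T2). Direct sums of copies of (4) show that every $H^{(\kappa)}$ is $T$-coresolved. Since $\mathcal{GP}=\operatorname{Add}H$, the Lemma applies to $T$.

*The equality $\mathcal C=T^\perp$.* Every $T$-resolved module lies in $\mathcal C$ by (b). By the Lemma, every module in $T^\perp$ is a summand of such a module. Hence $T^\perp\subseteq\mathcal C$.

*Condition (T3).* For $P\in\mathcal{GP}$, take the sequence $0\to P\to U\to A\to0$ of the Lemma. The resolution of $U$ begins with a G-exact sequence $0\to U'\to T_0\to U\to0$, where $T_0\in\operatorname{Add}T$ and $U'$ is $T$-resolved. We have $E^1(A,U')=0$ by (R) and (C), and $E^1(P,U')=0$ by (F2). So $E^1(U,U')=0$, and $U$ is a summand of $T_0$. Splicing $0\to P\to U\to A\to0$ with the coresolution of $A$ shows that $P$ is $T$-coresolved.

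Thus $T$ is Gorenstein $n$-tilting and $\mathcal C=T^\perp$. ∎

**Remark.** No finiteness condition on $\Lambda$, $H$ or $T$ was used, and the hypothesis $\mathcal{GP}=\operatorname{Add}H$ entered only in the sufficiency. The proof works verbatim for any admissible Hom-balanced pair $(\mathcal X,\mathcal Y)$ of module classes with $\mathcal X=\operatorname{Add}H$, with $\mathcal X$-projective dimension in place of $\operatorname{Gpd}$. Taking the projective and injective modules, with $H=\Lambda$, gives the characterization of ordinary $n$-tilting classes over an arbitrary ring.
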